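\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{nonumbercorollary}{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\gC}{\mathsf{C}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\gK}{\mathsf{K}}
\newcommand{\gL}{\mathsf{L}}
\newcommand{\gS}{\mathsf{S}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
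\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\odd}{\mathrm{odd}}

\title[Torus symmetry and intermediate Ricci curvature]{Torus symmetry and the Euler characteristic in positive intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed, even-dimensional manifold with positive second intermediate Ricci curvature and torus symmetry of rank five has positive Euler characteristic. The rank is optimal. We also prove, for every $k$, that the same conclusion holds for positive $k$-th intermediate Ricci curvature and torus symmetry of rank $23k+39$. Here linear growth in $k$ is necessary. The main new tool for the second result says that low-dimensional families of loops in such a manifold can be deformed into families of closed orbits of one-parameter subgroups.
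\end{abstract}

\maketitle

This article concerns the analogue of Hopf's conjecture on the Euler characteristic for closed manifolds with positive $k$-th intermediate Ricci curvature ($\Ric_k>0$) and torus symmetry. All torus actions in this introduction are effective and isometric.

We begin with $k=2$. Kennard, Mouill\'e, and Nienhaus \cite[Theorem A]{KMN} showed that, in dimensions divisible by four, the fixed-point components of a $\gT^8$-action have no rational cohomology in odd degrees. We halve the rank and treat all even dimensions.

\begin{main}\label{thm:t4}
Let $\gT^4$ act on a closed, even-dimensional Riemannian manifold $M$ with $\Ric_2>0$. Then $H^{\odd}(F;\Q)=0$ for each component $F$ of $M^{\gT^4}$. Hence $\chi(M)>0$ if the action has a fixed point, and $\chi(M)=0$ otherwise.
\end{main}

Mouill\'e's Isotropy Rank Lemma \cite{Mou} provides a fixed point for some subtorus of codimension two, so Theorem \ref{thm:t4} already gives $\chi(M)>0$ for $\gT^6$-actions. To reach rank five, we show that from this rank on, the theorem of Berger and Sugahara for positive sectional curvature holds without any loss.

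\begin{main}\label{thm:t5}
Let $\gT^5$ act on a closed Riemannian manifold $M$ with $\Ric_2>0$. The action has a fixed point if $\dim M$ is even and a circle orbit if $\dim M$ is odd.
\end{main}

\begin{nonumbercorollary}
Every closed, even-dimensional Riemannian manifold with $\Ric_2>0$ and $\gT^5$ symmetry has positive Euler characteristic.
\end{nonumbercorollary}

The corollary is sharp, because $\s^7\times\s^7$ carries a $\gT^4$-invariant metric with $\Ric_2>0$ by work of DeVito, Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro, and Rodr\'iguez-V\'azquez \cite{DDGR}. The closest earlier results are the following:
\begin{itemize}
\item For $\Ric_2>0$ in dimensions divisible by four, positivity of the Euler characteristic was proved for $\gT^{10}$ in \cite{KMN} and for $\gT^9$ by Douthitt, Kennard, and Komissar \cite{DKK}. The latter authors also obtain a circle orbit for $\gT^9$ in dimensions $4n+1$. They conjecture that $\gT^7$ forces $\chi>0$ in all even dimensions \cite[Conjecture 4.5]{DKK}, and they ask about ranks six and five. The corollary settles the conjecture and the question.
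\item For positive sectional curvature, the logarithmic bound of Kennard \cite{Ken} was replaced by $\gT^5$ in the work of Kennard, Wiemeler, and Wilking \cite{KWW}, by $\gT^4$ in that of Nienhaus \cite{Nie}, and by $\gT^3$ in that of Nienhaus and Wulle \cite{NW}. A counterexample without symmetry assumptions has been announced in \cite{GFL}.
\end{itemize}

Recall that $\Ric_k>0$ means that $\sec(e_0,e_1)+\dots+\sec(e_0,e_k)>0$ for every orthonormal set of tangent vectors $e_0,\dots,e_k$. The condition becomes weaker as $k$ runs from $1$ to $\dim M-1$. It is asked in \cite{KMN} whether, for each $k$, some torus rank that is independent of the dimension forces $\chi>0$. To our knowledge this was open for all $k\ge3$. We answer it by extending \cite[Theorem A]{KWW} to all $k$.

\begin{main}\label{thm:allk}
Let $k\geq2$, and let a torus of rank $22k+39$ act on a closed, orientable Riemannian manifold with $\Ric_k>0$. Then each fixed-point component has the rational cohomology ring of a sphere, a complex projective space, or a quaternionic projective space.
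\end{main}

\begin{nonumbercorollary}
Every closed, even-dimensional Riemannian manifold with $\Ric_k>0$ and $\gT^{23k+39}$ symmetry has positive Euler characteristic.
\end{nonumbercorollary}

For $l\ge2$, the product metric on $\s^{2l-1}\times\s^{2l-1}$ has $\Ric_{2l}>0$ and $\gT^{2l}$ symmetry, so the rank in this corollary must grow at least linearly in $k$. We do not determine the best rank for $k\geq3$. We also do not know whether Theorem \ref{thm:t4} holds for $\gT^3$. It fails for a suitable $\gT^2$ acting on $\s^7\times\s^7$.

We turn to the proofs. Like \cite{KMN}, we use Wilking's Connectedness Lemma \cite{Wil} and the splitting theorem of \cite{KWW}. In place of the Steenrod operations of \cite{Ken,KMN}, we use the discovery of Nienhaus and Wulle \cite{NW} that a first Pontryagin class induces four-periodicity on a transverse intersection of fixed-point components. Section \ref{sec:periodicity} adapts their argument to $\Ric_k>0$. Fixed surfaces of positive genus are then the main new difficulty in Theorem \ref{thm:t4}. For Theorem \ref{thm:t5}, we must also exclude actions whose smallest orbits are isolated two-tori. We do this by constructing a class of small degree that is supported at just one such orbit.

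Theorem \ref{thm:allk} needs further geometric input. Indeed, when $k\geq4$, the conclusions of the Connectedness Lemma hold for the fixed-point sets of the standard $\gT^{l+1}$-action on the second factor of $\s^3\times\s^{2l+1}$, however large $l$ is. The additional input is the following, in which $\s^1=\R/\Z$.

\begin{main}[Orbit Loop Theorem]\label{thm:loops}
Let a torus of rank $s$ with Lie algebra $\ft$ act on a closed Riemannian manifold $N$ with $\Ric_k>0$. If $P$ is a closed manifold and $s>2\dim P+8(k+1)$, then every continuous map $P\times\s^1\to N$ is homotopic to a map
\[(z,t)\mapsto\exp(tX(z))\,p(z),\]
where $p:P\to N$ and $X:P\to\ft$ are smooth and $\exp(X(z))$ fixes $p(z)$ for all $z$.
\end{main}

The proof applies Morse theory to isometry-invariant geodesics (cf.\ Grove \cite{Gro}), with the isometry allowed to vary in the torus. The test fields are path-space analogues of the vectors used by Sugahara \cite{Sug} and Mouill\'e \cite{Mou} to prove the Isotropy Rank Lemma.

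{\bf Organization}. Section \ref{sec:tools} states the results we quote, and Section \ref{sec:periodicity} establishes periodicity. Theorem \ref{thm:loops} is proved in Section \ref{sec:loops}, with one elementary lemma deferred to the appendix. Theorems \ref{thm:t4}, \ref{thm:t5}, and \ref{thm:allk} are proved in Sections \ref{sec:t4}, \ref{sec:t5}, and \ref{sec:allk}. Sections \ref{sec:t4} and \ref{sec:t5} do not depend on Section \ref{sec:loops}.

\section{Connectedness and splitting}\label{sec:tools}

Manifolds are connected, actions on Riemannian manifolds are isometric, $k\geq 2$, and cohomology has rational coefficients unless we say otherwise. Weights of a torus $\gT$ are regarded both as linear forms on $\ft$ and as elements of $H^2(B\gT)$. They are defined up to sign unless a complex structure is given, and their multiplicities are complex dimensions.

Fixed-point components of a torus are totally geodesic and have even codimension. They are orientable if the ambient manifold is. A closed totally geodesic submanifold of dimension larger than $k$ inherits $\Ric_k>0$, so its fundamental group is finite by Myers' theorem.

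\begin{theorem}[Connectedness Lemma]\label{thm:CL}
Let $M^n$ be closed with $\Ric_k>0$.
\begin{enumerate}
\item The inclusion of a closed totally geodesic submanifold of codimension $c$ is $(n-2c+2-k)$-connected. For a fixed-point component of a non-trivial circle action, it is $(n-2c+3-k)$-connected.
\item If $N_1$ and $N_2$ are closed totally geodesic submanifolds of codimensions $c_1\leq c_2$, then $N_1\cap N_2\to N_2$ is $(n-c_1-c_2+1-k)$-connected. In particular, $N_1$ meets $N_2$ if $\dim N_1+\dim N_2\geq n+k-1$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 2.1 and Remark 2.4]{Wil}, except for the statement on circle actions, which is proved in \cite{Mou} building on \cite{GW}.

\begin{theorem}[Isotropy Rank Lemma {\cite[Proposition E]{Mou}}]\label{thm:IRL}
If a torus of rank $r>k$ acts on a closed manifold with $\Ric_k>0$, then some subtorus of rank $r-k$ has a fixed point.
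\end{theorem}

We say that a $\gT^j$-action \emph{splits} at a fixed-point component $F$ if its weights on the normal space of $F$ form a basis of the character lattice. In that case $\gT^j$ is a product of circles, each of which acts by scalar multiplication on one weight space and trivially on the others. The corollary to \cite[Theorem F]{KWW}, applied to the isotropy representation, gives the following.

\begin{theorem}[Splitting]\label{thm:split}
Let a torus $\gH$ of rank $2j-1$ act effectively on $M$, and let $F$ be a component of $M^{\gH}$. There is a closed subgroup $\gH'\subseteq\gH$ of dimension $j-1$ such that $\gH/\gH'\cong\gT^j$ acts effectively on the component $N$ of $M^{\gH'}$ containing $F$, and this action splits at $F$.
\end{theorem}

If $M$ is closed with $\Ric_k>0$ and $\dim N>k$, then the universal cover of $N$ is closed. The $\gT^j$-action lifts to it and splits at each component of the preimage of $F$. If $\gH$ lies in a larger torus acting on $M$, then that torus preserves $N$, and a finite cover of it acts on the universal cover of $N$ and commutes with $\gT^j$.

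We use these standard facts about equivariant cohomology (see \cite{AB,AP}).
\begin{enumerate}
\item[(E1)] A $c$-connected equivariant map induces an isomorphism on $H^i_\gT$ for $i<c$ and an injection for $i=c$.
\item[(E2)] If $\gT$ acts trivially on $F$, then $H^*_\gT(F)=H^*(F)\otimes H^*(B\gT)$. Suppose that $\eta\in H_\gT^*(F)$ restricts non-trivially to a point and that $\zeta\neq0$. Then $\eta\zeta\neq0$, and the lowest $H^*(F)$-degree occurring in $\eta\zeta$ is the lowest one occurring in $\zeta$.
\item[(E3)] Let a circle $\gS$ act on a closed manifold $M$, and write $H^*(B\gS)=\Q[t]$. The map $H^*_\gS(M)\to H^*_\gS(M^\gS)$ is an isomorphism after inverting $t$. If $M$ is oriented and $\deg\eta<\dim M$, then $\sum_F\int_F\eta/e_F=0$, where $F$ runs over the fixed-point components and $e_F$ is the equivariant Euler class of the normal bundle.
\item[(E4)] For a torus action on a closed manifold, $\chi(M)=\chi(M^\gT)$, and $H^{\odd}(M)=0$ implies $H^{\odd}(M^\gT)=0$.
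\end{enumerate}

\section{Periodicity from a Pontryagin class}\label{sec:periodicity}

In this section, we carry the periodicity argument of \cite{NW} over to $\Ric_k>0$. Let $N^n$ be closed and orientable with $\Ric_k>0$, and suppose that a $\gT^2$-action on $N$ splits at a fixed-point component $F$ of dimension $f\geq k+2$.

Let $a\leq b$ be the real dimensions of the two weight spaces. Let $\gS$ be the circle factor that acts by scalars on the first one, and write $H^*(B\gS)=\Q[t]$. Denote by $B$ the component of $N^\gS$ containing $F$, and by $A$ the corresponding component for the other circle factor. Thus $\dim A=f+a$, $\dim B=f+b$, and $n=f+a+b$. The normal bundle $\nu$ of $F$ in $A$ is a complex vector bundle on which $\gS$ acts by scalars.

By Theorem \ref{thm:CL}, the inclusion $A\cap B\to A$ is $(f-k+1)$-connected. Hence $A\cap B=F$, and
\begin{equation}\label{eq:restr}
H^i_\gS(A)\to H^i_\gS(F)\ \text{ is bijective for $i\leq f-k$ and injective for $i=f-k+1$.}
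\end{equation}
For $y\in H^i(F)$ with $i\le f-k$, we write $\hat y\in H^i_\gS(A)$ for the extension of $y\otimes1$.

\begin{proposition}\label{pro:per}
For some $\lambda\in\Q$, the class $x=p_1(TN|_F)+\lambda c_1(\nu)^2\in H^4(F)$ has the following properties.
\begin{enumerate}
\item It has an extension $\hat x\in H^4_\gS(A)$ that is non-zero at each point of $A^\gS\setminus F$.
\item If $0\neq y\in H^i(F)$ with $k\leq i\leq f-k$, then $\hat y$ has non-zero restriction to $A^\gS\setminus F$.
\item Multiplication by $x$ from $H^i(F)$ to $H^{i+4}(F)$ is injective for $k\leq i\leq f-k-3$ and surjective for $k-1\leq i\leq f-k-4$.
\item If $H^i(F)\neq0$ for some $k\leq i\leq f-k$, then $x^j\neq0$ whenever $4j\leq f-k+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $c=c_1(\nu)$. The equivariant class $p_1^\gS(TN|_A)$ restricts to $p_1(TN|_F)+2tc+\frac a2t^2$ on $F$. Therefore
\[\pi=p_1^\gS(TN|_A)-2t\hat c-\tfrac a2t^2\]
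extends $p_1(TN|_F)$.

Let $F'\neq F$ be a component of $A^\gS$, and let $B'$ be the component of $N^\gS$ containing it. Since $A\cap B=F$, the components $B$ and $B'$ are disjoint. Theorem \ref{thm:CL} gives
\[\codim B'\geq f+b-k+2>a.\]
At a point of $F'$, the class $p_1^\gS(TN|_A)$ equals $t^2$ times the sum of the squares of $\frac12\codim B'$ non-zero integers. So $\pi+2t\hat c$ is non-zero at this point, and $\pi$ and $\hat c$ cannot both vanish there. As there are finitely many $F'$, the class $\hat x=\pi+\lambda\hat c^2$ satisfies (1) for all but finitely many $\lambda$.

For (2), choose $z\in H^{f-i}(F)$ with $yz\neq0$. The class $\hat y\hat z$ has degree $f<\dim A$, and $F$ contributes $t^{-a/2}\int_Fyz\neq0$ to the sum in (E3). So some other component contributes as well.

For (3), suppose that $xy=0$ with $y\in H^i(F)$ and $k\leq i\leq f-k-3$. Then $\hat x\hat y=0$ by \eqref{eq:restr}. By (1) and (E2), $\hat y$ vanishes on $A^\gS\setminus F$, so $y=0$ by (2). Surjectivity follows by Poincar\'e duality.

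In the situation of (4), the set $A^\gS\setminus F$ is non-empty by (2). Hence all powers of $\hat x$ are non-zero by (1), and \eqref{eq:restr} gives the claim.
\end{proof}

\begin{corollary}\label{cor:odd}
Suppose that $k=2$ and that $f$ is even. Then $H^{4j+1}(F)=0$ and $H^{4j+3}(F)=x^jH^3(F)$ for all $j\geq 0$. If $f\equiv0\bmod4$, then $H^{\odd}(F)=0$.
\end{corollary}

\begin{proof}
We have $H^1(F)=H^{f-1}(F)=0$, and $x$ maps onto $H^i(F)$ for $5\leq i\leq f-2$. If $f\equiv0\bmod 4$, then Poincar\'e duality exchanges the degrees $1$ and $3$ modulo four.
\end{proof}

\section{Orbit Loop Theorem}\label{sec:loops}

In this section, we prove Theorem \ref{thm:loops}. Let $\gT$ be the torus, let $\Gamma\subseteq\ft$ be the kernel of $\exp$, and let $K_\xi$ be the Killing field of $\xi\in\ft$. Put $D=\dim P$ and $n=\dim N$, and note that $n\geq s$.

Fix $0<\ep<b$ and an integer $m$ such that $\sqrt{b/m}$ is less than the convexity radius of $N$. Give the compact manifold $\mathcal P=N^m\times(\ft/m\Gamma)$ the product metric, with a flat invariant metric on the last factor. For $y=(c_0,\dots,c_{m-1},X)\in\mathcal P$, with indices read modulo $m$, define
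\[E(y)=m\sum_{i=0}^{m-1}d\big(c_i,\exp(X/m)c_{i+1}\big)^2 .\]
Near $\{E\leq b\}$, this function is smooth, and $y$ determines a broken geodesic $\gamma:\R\to N$ with $\gamma(i/m)=\exp(iX/m)c_i$. Writing $g=\exp X$, we have $\gamma(t+1)=g\gamma(t)$ and $E(y)=\int|\gamma'|^2$. Integrals in this section are taken over one period.

Let $\Pi_t$ be parallel transport along $\gamma$ from time $0$ to time $t$, and let $U=g_*^{-1}\Pi_1$. This is an orthogonal transformation of $T_{c_0}N$ that depends smoothly on $y$.

We estimate the Riemannian Hessian of $E$ at every point of the compact set $\mathcal K=\{\ep\leq E\leq b\}$, critical or not. Call a continuous, piecewise smooth field $W$ along $\gamma$ \emph{admissible} if $W(t+1)=g_*W(t)$. An admissible field and an element $\xi\in\ft$ determine a vector $\zeta(W,\xi)\in T_y\mathcal P$ with components $\exp(-iX/m)_*W(i/m)$ and $\xi$. Let $R_t=R(\,\cdot\,,\gamma')\gamma'$.

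\begin{lemma}\label{lem:var}
For $\zeta=\zeta(W,\xi)$, we have
\[\tfrac12\Hess E(\zeta,\zeta)\leq Q(W,\xi):=\int\Big(|W'+2K_\xi|^2-3|K_\xi|^2-\langle R_tW,W\rangle\Big).\]
\end{lemma}

\begin{proof}
Let $\sigma_u(t)=\exp_{\gamma(t)}(uW(t))$ and $\gamma_u(t)=\exp(tu\xi)\sigma_u(t)$. Let $y_u$ be the geodesic in $\mathcal P$ with initial velocity $\zeta$. The curve $\gamma_u$ passes through the vertices of the broken geodesic of $y_u$ at the times $i/m$. Hence
\[E(y_u)\leq\int|\gamma_u'|^2=\int|\sigma_u'+uK_\xi(\sigma_u)|^2,\]
with equality at $u=0$. At $u=0$, the first two covariant $u$-derivatives of $\sigma_u'+uK_\xi(\sigma_u)$ are $W'+K_\xi$ and $R(W,\gamma')W+2\nabla_WK_\xi$. So half of the second derivative of the right-hand side is
\[\int\Big(|W'+K_\xi|^2-\langle R_tW,W\rangle+2\langle\nabla_WK_\xi,\gamma'\rangle\Big).\]
The Killing equation gives $\langle\nabla_WK_\xi,\gamma'\rangle=-\langle K_\xi',W\rangle$. Since $\langle K_\xi,W\rangle$ is periodic, the last term integrates to $2\int\langle K_\xi,W'\rangle$. Completing the square finishes the proof.
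\end{proof}

Let $\rho(t)$ be the $k$-th smallest eigenvalue of $R_t$ on $\gamma'(t)^\perp$, with $\rho(t)=0$ where $\gamma'(t)=0$. By $\Ric_k>0$ and compactness, $\rho\geq\rho_0|\gamma'|^2$ for a constant $\rho_0>0$. Hence $r(y)=\int\rho$ is a continuous function on $\mathcal K$ with $r\geq\rho_0\ep$.

Let $L_t$ be the positive part of the symmetric operator $\rho(t)-R_t$ on $T_{\gamma(t)}N$. The $k$ smallest eigenvalues of $R_t$ on $\gamma'^\perp$ have non-negative sum, and $R_t\gamma'=0$. Therefore
\begin{equation}\label{eq:L}
R_t\geq\rho(t)-L_t,\qquad L_t\geq0,\qquad\tr L_t\leq(k+1)\rho(t).
\end{equation}
We combine this with an elementary remark:
\begin{itemize}
\item[($*$)] A non-negative quadratic form of trace at most $\tau$ on a Euclidean space is bounded by $\theta|\cdot|^2$ on a subspace of codimension at most $\tau/\theta$.
\end{itemize}
For $(v,\xi)\in T_y\mathcal P$, with $v$ tangent to $N^m$, define a seminorm by $\|(v,\xi)\|_y^2=|v|^2+\int|K_\xi|^2$. It depends continuously on $y$.

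\begin{lemma}\label{lem:index}
There are constants $\kappa,\eta>0$ such that the following hold at every $y\in\mathcal K$.
\begin{enumerate}
\item If $r(y)\geq12$, then $\Hess E$ has index at least $n-6(k+1)$.
\item If $r(y)\leq12$, then $\Hess E\leq-\kappa\|\cdot\|_y^2$ on a subspace of $T_y\mathcal P$ of dimension $s-6(k+1)$.
\item If $|Ue-e|^2\leq\eta|e|^2$ on a $q$-dimensional subspace of $T_{c_0}N$, then $\Hess E$ has index at least $q-2(k+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By averaging over $t_0$, we find $t_0$ such that $\varphi(t)=\sin\pi(t-t_0)$ satisfies $\mu:=\int\rho\varphi^2\geq r/2\geq6$. For $e\in T_{c_0}N$, let $W$ be the admissible field equal to $\varphi\,\Pi_te$ on $[t_0,t_0+1]$. By \eqref{eq:L},
\[Q(W,0)\leq\big(\tfrac{\pi^2}2-\mu\big)|e|^2+\int_{t_0}^{t_0+1}\varphi^2\langle L_t\Pi_te,\Pi_te\rangle .\]
The last term is a form in $e$ of trace at most $(k+1)\mu$. Apply ($*$) with $\theta=\mu/6$, and note that $\pi^2/2<5\leq5\mu/6$.

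(2) Let $\mathcal W$ be the space of pairs $(W,\xi)$ with $W$ admissible and $W'=-2K_\xi$. Such a pair is determined by $(W(0),\xi)$, which is subject only to the $n$ linear conditions $W(1)=g_*W(0)$. So $\dim\mathcal W\geq s$, and $\zeta$ is injective on $\mathcal W$. Define a norm on admissible fields by $\|W\|^2=\frac34\int|W'|^2+\int\rho|W|^2$. On $\mathcal W$ we have
\[Q(W,\xi)\leq-\|W\|^2+\beta(W),\qquad\text{where }\ \beta(W)=\int\langle L_tW,W\rangle.\]
The function $|W|$ is periodic. Its minimum is at most $(\frac1r\int\rho|W|^2)^{1/2}$, and its oscillation is at most $\frac12\int|W'|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sup}
\sup|W|^2\leq\big(\tfrac1r+\tfrac13\big)\|W\|^2.
\end{equation}
Consequently, if $W_1,W_2,\dots$ are orthonormal for $\|\cdot\|$ and $e$ is a unit vector at $\gamma(t)$, then $\sum_i\langle W_i(t),e\rangle^2\leq\frac1r+\frac13$. Letting $e$ run through an eigenbasis of $L_t$, we obtain
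\[\sum_i\beta(W_i)\leq\big(\tfrac1r+\tfrac13\big)\int\tr L_t\leq(k+1)\big(1+\tfrac r3\big)\leq5(k+1).\]
Apply ($*$) with $\theta=5/6$ to the space of fields $W$ that occur in $\mathcal W$. We get $Q\leq-\frac16\|W\|^2$ on a subspace of $\mathcal W$ of codimension at most $6(k+1)$. Finally, $\|W\|^2\geq3\int|K_\xi|^2$ on $\mathcal W$. Together with \eqref{eq:sup} and $r\geq\rho_0\ep$, this bounds $\|W\|^2$ from below by a uniform positive multiple of $\|\zeta(W,\xi)\|_y^2$.

(3) For $e$ in the given subspace, $W(t)=\Pi_t\big((1-t)e+tU^{-1}e\big)$ on $[0,1]$ extends to an admissible field. On $[0,1]$, both $|W'|$ and $|W-\Pi_te|$ are at most $\sqrt\eta\,|e|$. If $C$ is a constant with $\|R_t\|\leq C|\gamma'|^2$, then
\[Q(W,0)\leq\big(\eta+2Cb\sqrt\eta-r\big)|e|^2+\int_0^1\langle L_t\Pi_te,\Pi_te\rangle .\]
Choose $\eta$ with $\eta+2Cb\sqrt\eta<\rho_0\ep/2$, and apply ($*$) with $\theta=r/2$.
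\end{proof}

Part (2) does not bound the index by itself, since $\|\cdot\|_y$ vanishes on the vectors $(0,\xi)$ for which $K_\xi$ vanishes along $\gamma$. To turn these into negative directions, we perturb $E$ by the smooth function
\[\psi=\log\det\big(\eta+2-U-U^{-1}\big).\]

\begin{lemma}\label{lem:perturb}
For all sufficiently small $\delta>0$, the Hessian of $E+\delta\psi$ has index larger than $D$ at every point of $\mathcal K$.
\end{lemma}

\begin{proof}
Otherwise there are $\delta_i\to0$ and $y_i\to y$ in $\mathcal K$ such that $\Hess(E+\delta_i\psi)$ has index at most $D$ at $y_i$. Then $\Hess E$ has index at most $D$ at $y$. Lemma \ref{lem:index}(1) gives $r(y)<12$, so we may assume that $r(y_i)<12$ for all $i$. Let $Z_i\subseteq T_{y_i}\mathcal P$ be the subspaces from Lemma \ref{lem:index}(2). After passing to a subsequence, they converge to some $Z\subseteq T_y\mathcal P$.

Let $\fh\subseteq\ft$ consist of those $\xi$ for which $K_\xi$ vanishes along the curve $\gamma$ of $y$. We identify $\fh$ with the null space $\{0\}\times\fh$ of $\|\cdot\|_y$. Moving $y$ along the geodesic with initial velocity $\xi\in\fh$ leaves $\gamma$ unchanged and replaces $U$ by $\exp(-u\xi)_*U$.

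The action of $\fh$ on $T_{c_0}N$ commutes with $U$. So there is a basis of $T_{c_0}N\otimes\C$ in which $U$ has eigenvalues $e^{\sqrt{-1}\theta_l}$ and $\xi$ has eigenvalues $\sqrt{-1}\,w_l(\xi)$, for $1\le l\le n$. The linear forms $w_l$ have no non-trivial common zero on $\fh$, because the action is effective. Along the geodesic,
\[\psi=\sum_l\log\big(\eta+2-2\cos(\theta_l-uw_l(\xi))\big),\]
and so
\begin{equation}\label{eq:psi}
\Hess\psi(\xi,\xi)=\sum_lw_l(\xi)^2\,\frac{2(\eta+2)\cos\theta_l-4}{(\eta+2-2\cos\theta_l)^2}.
\end{equation}
Call $l$ resonant if $\cos\theta_l\geq2/(\eta+2)$. In that case $|e^{\sqrt{-1}\theta_l}-1|^2\leq\eta$, so by Lemma \ref{lem:index}(3) there are at most $D+2(k+1)$ resonant indices. Extend the resonant $w_l$ linearly to $T_y\mathcal P$, and let $Z'\subseteq Z$ be their common kernel in $Z$. Then
\[\dim Z'\geq s-D-8(k+1)>D,\]
and $\Hess\psi$ is negative definite on $Z'\cap\fh$ by \eqref{eq:psi}.

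Choose subspaces $Z_i'\subseteq Z_i$ converging to $Z'$. Since $\dim Z_i'>D$, there are unit vectors $\zeta_i\in Z_i'$ on which $\Hess(E+\delta_i\psi)$ is non-negative. Thus
\[\delta_i\Hess\psi(\zeta_i,\zeta_i)\geq\kappa\|\zeta_i\|_{y_i}^2\geq0.\]
A limit point $\zeta$ of the $\zeta_i$ is a unit vector in $Z'$ with $\|\zeta\|_y=0$ and $\Hess\psi(\zeta,\zeta)\geq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loops}]
We may assume that the given map $\Phi:P\times\s^1\to N$ is smooth. Take $\ep_0$ from Lemma \ref{lem:retract}, and fix $\ep>0$ with $2\sqrt\ep<\ep_0$. Choose $b>4\ep$ such that all loops $\Phi(z,\cdot)$ have energy at most $b-2\ep$, and then choose $m$ as above.

A point of $N^m\times\ft$ with $E\leq b$ determines the loop $t\mapsto\exp(-tX)\gamma(t)$. Setting $c_i=\Phi(z,i/m)$ and $X=0$, we obtain a map $P\to\{E\leq b-2\ep\}$ whose family of loops is homotopic to $\Phi$.

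Choose $\delta$ as in Lemma \ref{lem:perturb} and so small that $\delta|\psi|<\ep$ on $\{E\leq b\}$. Consider $h=E+\delta\psi$ on $\{E<b\}\subseteq\mathcal P$. The set $\{h\leq b-\ep\}$ is compact and contains the image of $P$. All critical points with $2\ep\leq h\leq b-\ep$ lie in $\mathcal K$ and so have index larger than $D$. Approximating $h$ by a Morse function as in \cite[\S22]{Mil}, we can homotope the map from $P$ into $\{h<3\ep\}\subseteq\{E<4\ep\}$. We lift this homotopy to $N^m\times\ft$.

Now each $\gamma|_{[0,1]}$ is a path of length less than $\ep_0$ from $p=c_0$ to $\exp(X)p$. We deform it to the minimal geodesic with the same endpoints. The resulting loop depends only on $(p,X)$, and it is defined and depends continuously on $(p,X)$ as long as $d(p,\exp(X)p)$ is less than the convexity radius. By Lemma \ref{lem:retract}, a further homotopy makes $(p,X)$ smooth with $\exp(X)p=p$. The loops are then $t\mapsto\exp(-tX)p$, and we replace $X$ by $-X$.
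\end{proof}

\section{Proof of Theorem \ref{thm:t4}}\label{sec:t4}

Suppose that a component $F_0$ of $M^{\gT^4}$ has $H^{\odd}(F_0)\neq0$. Choose a weight of the isotropy representation at $F_0$, let $\gH\cong\gT^3$ be the identity component of its kernel, and let $F$ be the component of $M^\gH$ containing $F_0$. Its dimension $f$ is even, and $f\geq\dim F_0+2\geq4$.

Apply Theorem \ref{thm:split} to $\gH$ and $F$, pass to the universal cover of $N$, and replace $F_0\subseteq F$ by components of their preimages. Rational cohomology injects under finite coverings, so we still have $H^{\odd}(F_0)\neq0$.

We are now in the setting of Section \ref{sec:periodicity} with $k=2$, and we use its notation. In addition, a circle $\gC$ acts on $N$ and commutes with $\gT^2$, and $F_0$ is a component of $F^\gC$. The group $\gK=\gS\times\gC$ acts on $A$ with finite kernel, and $F_0$ is a component of $A^\gK$. Write $H^*(B\gC)=\Q[t']$. By (E4) and Corollary \ref{cor:odd}, we have $f\equiv2\bmod4$, and so $f\geq6$.

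{\bf Step 1}: \emph{$H^{\odd}_\gC(F)$ is generated by $H^3_\gC(F)$ as a module over $H_\gC^{\mathrm{even}}(F)$.}

The class $x$ is a polynomial in characteristic classes of $\gC$-equivariant bundles, so it lifts to some $\tilde x\in H^4_\gC(F)$. Consider the Gysin sequence
\[H^{i-2}_\gC(F)\xrightarrow{\ t'\ }H^i_\gC(F)\xrightarrow{\ r\ }H^i(F)\xrightarrow{\ \partial\ }H^{i-1}_\gC(F)\xrightarrow{\ t'\ }H^{i+1}_\gC(F).\]
Let $\eta\in H^i_\gC(F)$ with $i$ odd. If $r(\eta)=0$, then $\eta$ is a multiple of $t'$, and we finish by induction on $i$.

Otherwise Corollary \ref{cor:odd} gives $i=4j+3\leq f-3$ and $r(\eta)=x^jy$ for some $y\in H^3(F)$. Then $\tilde x^j\partial y=\partial r(\eta)=0$, so $x^jr(\partial y)=0$. Multiplication by $x^j$ is injective on $H^2(F)$ by Proposition \ref{pro:per}(3). Hence $r(\partial y)=0$ and $\partial y\in\Q t'$. Now $t'\partial y=0$, while $(t')^2\neq0$ because $\gC$ has a fixed point. So $\partial y=0$, and $y$ lifts to some $\tilde y\in H^3_\gC(F)$. The class $\eta-\tilde x^j\tilde y$ is a multiple of $t'$, and again we finish by induction.

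{\bf Step 2}: \emph{If $\Sigma$ is a two-dimensional component of $A^\gK$, then $H^3_\gK(A)\to H^3_\gK(\Sigma)$ is zero.}

The isotropy representation of $\gK$ on $A$ at $\Sigma$ has two linearly independent weights. Let $\gL$ be the identity component of the kernel of either one, and let $G$ be the component of $A^\gL$ containing $\Sigma$. Since $\dim G\geq4$, we have $H^1(G)=0$. So $H^3_\gL(G)=H^3(G)\otimes1$, which restricts to zero in $H^3_\gL(\Sigma)$. Thus the restriction of a class in $H^3_\gK(A)$ is an element of $H^1(\Sigma)\otimes H^2(B\gK)$ that vanishes on two independent circles in $\gK$. Such an element is zero.

{\bf Step 3}: \emph{We have $H^1(F_0)=0$ and $f\geq10$.}

By (E3) and Step 1, the map $H^3_\gC(F)\to H^3_\gC(F_0)$ is non-zero. Every class in $H^3_\gC(F)\subseteq H^3_\gK(F)$ extends to $H^3_\gK(A)$, since $F\to A$ is $5$-connected. So $\dim F_0\neq2$ by Step 2. Therefore $H^1(F_0)=0$, and Poincar\'e duality forces $\dim F_0\geq6$. It follows that $f\geq8$, and hence that $f\geq10$.

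{\bf Step 4}: \emph{The contradiction.} We first follow the degree comparison used in \cite{NW}, which here produces a surface of positive genus.

By Poincar\'e duality, $F_0$ has two classes of odd degree with non-zero product. By (E3) and Step 1, there are $\eta,\eta'\in H^3_\gC(F)$ whose product has non-zero restriction to $F_0$. Since $H^3_\gC(F_0)=H^3(F_0)\otimes1$, the classes $y=r(\eta)$ and $y'=r(\eta')$ satisfy $yy'\neq0$. Extend $\eta$ and $\eta'$ to $H^3_\gK(A)$. As $H^3_\gS(A)\cong H^3_\gS(F)=H^3(F)$, their images in $H^3_\gS(A)$ are $\hat y$ and $\hat y'$.

Since $f\geq10$, we can write $yy'=xc$ with $0\neq c\in H^2(F)$, and then $\hat y\hat y'=\hat x\hat c$ by \eqref{eq:restr}. By Proposition \ref{pro:per}(2), $\hat c$ is non-zero on some component $\Sigma\neq F$ of $A^\gS$. By Proposition \ref{pro:per}(1) and (E2), the restriction of $\hat y\hat y'$ to $\Sigma$ has a non-zero term of $H^*(\Sigma)$-degree at most two. Both factors have odd degree, so $H^1(\Sigma)\neq0$. Since $\Sigma$ is even-dimensional and totally geodesic, it is an orientable surface of positive genus.

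If $\gC$ acts trivially on $\Sigma$, then $\eta|_\Sigma=0$ by Step 2. If not, then $\Sigma$ is a two-torus on which $\gC$ acts almost freely, so $H^*_\gK(\Sigma)\cong H^*(\s^1)[t]$ and any two classes of odd degree have product zero. In both cases $\eta\eta'|_\Sigma=0$. This contradicts $\hat y\hat y'|_\Sigma\neq0$.

The statement on $\chi(M)$ now follows from (E4). \qed

\section{Proof of Theorem \ref{thm:t5}}\label{sec:t5}

In this section, $k=2$. We first show that, if there are no orbits of dimension less than two, then the two-dimensional ones are isolated.

\begin{lemma}\label{lem:isolated}
Let $\gT^5$ act effectively on a closed manifold $M$ with $\Ric_2>0$, and suppose that all orbits have dimension at least two. Then each fixed-point component $F$ of a subtorus $\gH$ of rank three is a two-dimensional orbit.
\end{lemma}

\begin{proof}
The two-torus $\gT^5/\gH$ acts almost freely on $F$, so it suffices to exclude $f=\dim F\geq3$. Apply Theorem \ref{thm:split} to $\gH$ and $F$, and pass to the universal cover of $N$. Then $F$ is orientable and $H^1(F)=0$. Moreover, a two-torus $\gL$ acts on $N$, commutes with the split $\gT^2$-action, and acts almost freely on $F$.

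A rational homology sphere admits no almost free action of a two-torus, because its equivariant cohomology is infinite-dimensional by the Gysin sequence. Hence $f\geq4$, and $H^i(F)\neq0$ for some $2\leq i\leq f-2$. Since $\chi(F)=0$, Corollary \ref{cor:odd} shows that $f\not\equiv0\bmod4$. So there is an integer $j$ with $f-3\leq4j\leq f-1$, and $x^j\neq0$ by Proposition \ref{pro:per}(4).

On the other hand, $x$ is a polynomial in characteristic classes of $\gL$-equivariant bundles, so it lifts to $H^4_\gL(F)=H^4(F/\gL)$. The quotient is a closed orientable orbifold of dimension $f-2$, and it satisfies Poincar\'e duality over $\Q$. From $H^1(F)=0$, we see that $H^1(F/\gL)=0$ and that $H^2(B\gL)\to H^2(F/\gL)$ is injective. Thus $H^{f-3}(F/\gL)=0$. Also, a generator of $H^{f-2}(F/\gL)$ is divisible by a class from $H^2(B\gL)$, so it pulls back to zero on $F$. It follows that $x^j=0$, a contradiction.
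\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:t5}]
By Theorem \ref{thm:IRL}, some subtorus of rank three has a fixed point. If $\dim M$ is odd, then its fixed-point components have odd dimension, so Lemma \ref{lem:isolated} yields an orbit of dimension at most one. If this orbit is a point, then the orbit of a nearby point in the direction of a weight space is a circle.

For the even-dimensional case, let $M$ be a counterexample of least dimension. Passing to the universal cover, we may assume that $M$ is orientable. By (E4), no closed invariant submanifold has non-zero Euler characteristic. This has two consequences. First, no subtorus of rank four has a fixed point, by Theorem \ref{thm:t4}, so Lemma \ref{lem:isolated} applies. Second, no closed invariant totally geodesic submanifold has dimension four, since it would be finitely covered by a simply connected four-manifold.

{\bf Step 1}: \emph{All isotropy groups are connected.}

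This is the reduction used in \cite{KWW}. Suppose that an isotropy group of dimension $h$ is disconnected. Its slice representation is faithful, so it has $h$ irreducible summands whose weights are linearly independent. Their common kernel is finite, and it is non-trivial because the group does not embed in $\gT^h$. By the slice theorem, this kernel is the isotropy group of some point.

Choose an element of prime order in the kernel, and consider its fixed-point component through that point. The component has positive even codimension, since the element preserves orientation, and it contains a five-dimensional orbit. After dividing $\gT^5$ by the finite kernel of its action there, we get a smaller counterexample.

{\bf Step 2}: \emph{Vertices and edges.}

Let $V$ be a two-dimensional orbit with isotropy group $\gH\cong\gT^3$. Apply Theorem \ref{thm:split} to obtain $\gH'\subseteq\gH$ and $N\supseteq V$. The group $\gH'$ is the principal isotropy group of $N$, so it is a circle and $N$ is orientable. The torus $\gT=\gT^5/\gH'$ has rank four and acts effectively on $N$, with connected isotropy groups of dimension at most two.

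Call the two-dimensional orbits in $N$ \emph{vertices}. There are finitely many of them by Lemma \ref{lem:isolated}. At a vertex $V'$, the ring $H^*_\gT(V')$ is the ring of rational polynomials on the isotropy algebra. Since isotropy groups are connected, each weight at $V'$ is primitive, and any two distinct weights form a basis of the character lattice.

The kernel of a weight $w$ at $V'$ is a circle. We call its fixed-point component $G\subseteq N$ through $V'$ an \emph{edge}, and we denote the circle by $\gS_G$. We have $\dim G=2+2m(G)$, where $m(G)$ is the multiplicity of $w$. Since $\dim G\neq4$,
\[m(G)\geq2\quad\text{for every edge }G.\]
Two distinct edges meet only in vertices, where they correspond to distinct weights. Each weight at $V'$ other than $w$ restricts to a generator of the character group of $\gS_G$. So the normal bundle $\nu_G$ of $G$ in $N$ has a $\gT$-invariant complex structure for which $\gS_G$ acts by scalar multiplication.

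Exactly two edges $A$ and $B$ pass through $V$. Label them so that $\alpha=m(A)\leq\beta=m(B)$. Then $\dim N=2+2\alpha+2\beta$. By Theorem \ref{thm:CL}, the intersection $A\cap B$ is connected and hence equal to $V$, and $B\to N$ is $3$-connected. Our goal is a class in $H^*_\gT(A)$ of degree less than $2\alpha$ that vanishes at every vertex of $A$ except $V$.

{\bf Step 3}: \emph{A class of degree two.}

By (E1), the equivariant Chern class $c_1^\gT(\nu_B)$ extends to some $u\in H^2_\gT(N)$. Let $G\neq B$ be an edge with $m(G)\geq\alpha$. Then $\dim G+\dim B\geq\dim N+2$, so $G$ meets $B$ in a vertex $V''$. Counting dimensions at $V''$, we find that $m(G)=\alpha$ and that $\nu_B$ at $V''$ is the weight space of $G$. So $u|_{V''}$ is $\pm\alpha$ times the weight of $G$, and it vanishes on the Lie algebra of $\gS_G$.

The restriction of $u$ to $H^2_{\gS_G}(\mathrm{pt})$ is the same at all points of the connected manifold $G$. So $u$ vanishes on the Lie algebra of $\gS_G$ at \emph{every} vertex of $G$. This applies in particular to $G=A$. We also note that $u|_V$ is $\pm\alpha$ times the weight of $A$.

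Let $V'\neq V$ be a vertex of $A$. It does not lie on $B$, so each edge $G\neq A$ through $V'$ has $m(G)\leq\alpha$. If equality holds for some such $G$, then $u|_{V'}$ vanishes on the Lie algebras of both $\gS_A$ and $\gS_G$, and so $u|_{V'}=0$.

{\bf Step 4}: \emph{Two classes of degree four.}

At any vertex $V'$ of $A$, let $t$ denote the weight of $A$. Two distinct complex weights of $\nu_A$ agree on $\gS_A$ and form a lattice basis, so they differ by $\pm t$. Hence there are at most two of them. Denote their multiplicities by $\mu$ and $\beta-\mu$, where $0\leq\mu\leq\beta/2$. The classes
\[p=\tfrac1\alpha\,p_1^\gT(TA)\qquad\text{and}\qquad q=\beta\,p_1^\gT(\nu_A)-c_1^\gT(\nu_A)^2\]
in $H^4_\gT(A)$ satisfy
\[p|_{V'}=t^2\qquad\text{and}\qquad q|_{V'}=\mu(\beta-\mu)\,t^2.\]
The second formula is the identity $\beta\sum w_i^2-(\sum w_i)^2=\sum_{i<j}(w_i-w_j)^2$ for the weights $w_1,\dots,w_\beta$ of $\nu_A$. At $V$, we have $\mu=0$.

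Suppose that $V'\neq V$ and that no edge $G\neq A$ through $V'$ has $m(G)=\alpha$. Then $\beta-\mu\leq\alpha-1$. In particular $\mu\neq0$, so $\mu\geq2$. Thus $\mu$ belongs to the set
\[J=\{\,j\in\Z:\ \max(2,\beta-\alpha+1)\leq j\leq\beta/2\,\}.\]
If $\beta=\alpha+1$, then every vertex $V'\neq V$ of $A$ is of this kind, since there are no edges of multiplicity one. Put $e=0$ if $\beta=\alpha+1$ and $e=1$ otherwise, and define
\[\omega=u^e\prod_{j\in J}\big(q-j(\beta-j)p\big)\in H^{2d}_\gT(A),\qquad d=e+2|J|.\]
By Step 3 and the above, $\omega$ vanishes at all vertices of $A$ other than $V$, and $\omega|_V$ is a non-zero multiple of $t^d$. Moreover, $d\leq\alpha-1$ in all cases:
\begin{itemize}
\item If $\beta=\alpha$, then $e=1$ and $|J|=\lfloor\alpha/2\rfloor-1$.
\item If $\beta=\alpha+1$, then $e=0$ and $|J|=\lfloor(\alpha+1)/2\rfloor-1$.
\item If $\beta\geq\alpha+2$, then $e=1$ and $|J|\leq\max(0,\alpha-\beta/2)\leq\alpha/2-1$.
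\end{itemize}

{\bf Step 5}: \emph{The contradiction.}

Write $\gT=\gS_A\times\gT'$. The three-torus $\gT'$ acts freely on $A$ away from the vertices. At a vertex, its isotropy group is a circle that acts by scalars on the slice $\C^\alpha$. Remove invariant tubular neighborhoods of the vertices from $A$, and divide by $\gT'$. The result is a compact orientable manifold $Y$ of dimension $2\alpha-1$, with one boundary component $\CP^{\alpha-1}$ for each vertex $V'$ of $A$. The composition
\[H^*_{\gT'}(A)\to H^*(Y)\to H^*(\CP^{\alpha-1})\]
factors through $H^*_{\gT'}(V')=\Q[t]$ and takes $t$ to a generator.

Choose $\ell\in H^2(B\gT')$ that restricts to $t$ at $V$. Then $\omega\,\ell^{\alpha-1-d}$ gives a class in $H^{2\alpha-2}(Y)$ that evaluates non-trivially on exactly one component of $\partial Y$. This is impossible, because $\partial Y$ is null-homologous in $Y$.
\end{proof}

The corollary to Theorem \ref{thm:t5} follows by applying Theorem \ref{thm:t4} to any $\gT^4\subseteq\gT^5$.

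\section{Proof of Theorem \ref{thm:allk}}\label{sec:allk}

Put $s=10k+17$ and $j=s+k+3$, so that the given torus has rank $2j-1$. Apply Theorem \ref{thm:split} at the given fixed-point component, and pass to the universal cover. We obtain a closed, simply connected manifold $N$ with $\Ric_k>0$ and an action of $\gS_1\times\dots\times\gS_j$ that splits at a component $F_0$. This component finitely covers the original one. Order the circles so that the corresponding weights $t_1,\dots,t_j$ have weight spaces of real dimensions $a_1\leq\dots\leq a_j$.

Let $\gT=\gS_1\times\dots\times\gS_s$. Let $F$ and $N_i$ be the components of $N^\gT$ and $N^{\gS_i}$ that contain $F_0$, where $1\leq i\leq s$. Then
\[f=\dim F\geq(k+3)a_s\geq2a_s+2k+2.\]
So the number $c=f-a_s-k+1$ satisfies $a_s+k+3\leq c\leq f-k$. By Theorem \ref{thm:CL}(1), each inclusion $N_i\to N$ is $(c+1)$-connected. The same holds for $F\to N$, as we see by passing to fixed-point components one circle at a time. Hence for $y\in H^*(F)$ of degree at most $c$, the class $y\otimes1$ has a unique extension $\bar y\in H^*_\gT(N)$, and $y\mapsto\bar y$ is multiplicative in this range of degrees.

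Apply Proposition \ref{pro:per} to the action of $\gS_1\times\gS_2$ on the fixed-point component of $\gS_3\times\dots\times\gS_s$ containing $F$. We obtain $x\in H^4(F)$ such that
\begin{equation}\label{eq:divisible}
\text{every class in $H^i(F)$ with $k+3\leq i\leq f-k$ is a multiple of $x$.}
\end{equation}
Call $F$ \emph{degenerate} if $H^i(F)=0$ for all $k\leq i\leq f-k$. We first use \eqref{eq:divisible} to control the isotropy algebras $\ft_p$ at all points $p\in N$.

\begin{lemma}\label{lem:rankone}
For $p\in N$, the restrictions to $\ft_p$ of the forms $t_i$ with $i\leq s$ and $p\notin N_i$ span a space of dimension at most one. If $F$ is degenerate, these restrictions vanish.
\end{lemma}

\begin{proof}
For $\xi\in\ft_p\otimes\C$, let $\phi_\xi:H^*_\gT(N)\to\C$ be restriction to the orbit of $p$ followed by evaluation at $\xi$. We claim that $\phi_\xi(\bar x)=0$ implies $t_i(\xi)=0$ whenever $p\notin N_i$.

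Any $y\in H^*(F)$ of positive degree at most $a_s$ has a power whose degree lies between $k+3$ and $k+2+a_s\leq c$. By \eqref{eq:divisible}, that power is a multiple of $x$, so $\phi_\xi(\bar y)=0$.

The equivariant Poincar\'e dual of $N_i$ lies in $H_\gT^{a_i}(N)$. Its restriction to $F$ is $\sum_lc_l\,t_i^{a_i/2-l}$, where the $c_l$ are the Chern classes of the $t_i$-weight bundle over $F$. Since $a_i\leq c$, the dual class equals $\sum_l\bar c_l\,t_i^{a_i/2-l}$. It vanishes on orbits outside $N_i$. Applying $\phi_\xi$ gives $t_i(\xi)^{a_i/2}=0$, which proves the claim.

The function $\xi\mapsto\phi_\xi(\bar x)$ is a homogeneous quadratic polynomial, so it has a non-trivial zero on every complex two-plane. By the claim, the common kernel of the $t_i$ in question has codimension at most one. If $F$ is degenerate, then $\bar x^l=0$ for the integer $l$ with $k\leq4l\leq k+3$. So the polynomial vanishes identically, and the common kernel is everything.
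\end{proof}

Given $\Phi:P\times\s^1\to N$ and $v\in H^d(N)$, let $\tau(v)\in H^{d-1}(P)$ be the integral of $\Phi^*v$ over $\s^1$.

\begin{lemma}\label{lem:product}
Let $P$ be a closed manifold of dimension at most $k+4$, and let $v,v'\in H^*(N)$ have degrees between $2$ and $k+2$. Then $\tau(v)\tau(v')=0$. If $F$ is degenerate, then $\tau(v)=0$.
\end{lemma}

\begin{proof}
Since $s>2(k+4)+8(k+1)$, Theorem \ref{thm:loops} lets us assume that $\Phi(z,t)=\exp(tX(z))p(z)$ as in that theorem. We first show that $dX$ takes values in $\ft_{p(z)}$. Let $Z\in T_zP$ and $g=\exp X(z)$. Differentiating $\exp(X)p=p$ gives
\[K_{dX(Z)}(p(z))=(g_*^{-1}-1)\,dp(Z).\]
The left side is fixed by the orthogonal map $g_*$, and the right side is perpendicular to its fixed space. So both sides vanish.

We now use real coefficients and represent $v$ by a $\gT$-invariant closed form of degree $d$. Write $X_i=t_i(X)$, and let $\iota_i$ be contraction with the Killing field of the $i$-th vector of the basis dual to $t_1,\dots,t_s$. By the previous paragraph, $d\Phi(Z)=\exp(tX)_*dp(Z)$, while $d\Phi(\partial_t)=K_X$. So $\tau(v)$ is represented, up to sign, by $\sum_iX_i\,p^*(\iota_iv)$.

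The form $\iota_iv$ is closed and vanishes on $N_i$, and $H^{d-1}(N,N_i;\R)=0$. Hence $\iota_iv=dv_i$ for a form $v_i$ whose pullback to $N_i$ is zero. Subtracting the exact form $d\sum_iX_i\,p^*v_i$, we see that $\tau(v)$ is represented, up to sign, by
\[\sigma(v)=\sum_{i=1}^sdX_i\wedge p^*v_i .\]

Consider a point $z$ that is not on the boundary of any of the closed sets $p^{-1}(N_i)$. Such points are dense in $P$. If $p(z)\in N_i$, then $p$ maps a neighborhood of $z$ into $N_i$, so $p^*v_i=0$ at $z$. By Lemma \ref{lem:rankone}, the covectors $dX_i$ for the remaining indices are multiples of a single covector at $z$, and they vanish if $F$ is degenerate. Therefore $\sigma(v)\wedge\sigma(v')=0$, and $\sigma(v)=0$ in the degenerate case.
\end{proof}

We apply Lemma \ref{lem:product} to two kinds of families. A based map $h:\s^d\to N$ is adjoint to a family of based loops parametrized by $\s^{d-1}$, and for this family $\langle\tau(v),[\s^{d-1}]\rangle=\pm\langle v,h_*[\s^d]\rangle$. Given a second map $h':\s^{d'}\to N$, concatenation of loops gives a family parametrized by $\s^{d-1}\times\s^{d'-1}$. Up to homotopy, it restricts to the families of $h$ and $h'$ on the two factors.

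\begin{proof}[Proof of Theorem \ref{thm:allk}]
Let $v\in H^d(N)$ be a non-zero class of least positive degree. Since $N$ is simply connected, $d\geq2$, and the rational Hurewicz theorem gives $h:\s^d\to N$ on which $v$ is non-zero. Recall that $H^i(N)\cong H^i(F)$ for $i\leq k+2$.

{\bf Case 1}: $F$ is degenerate. If $F$ were not a rational homology sphere, then $d\leq k-1$ by Poincar\'e duality. The family of $h$ would have $\tau(v)\neq0$, contrary to Lemma \ref{lem:product}.

{\bf Case 2}: $F$ is not degenerate. By Proposition \ref{pro:per}(4), $x^l\neq0$ for $4l\leq f-k+1$. In particular $d\leq4$. If $d=3$, then the family obtained from two copies of $h$ has $\tau(v)^2\neq0$ in $H^4(\s^2\times\s^2)$. So $d\in\{2,4\}$.

We claim that $v$ generates $H^*(N)$ in degrees up to $k+2$. If not, let $v'$ be a class of least degree $d'\leq k+2$ that is not a polynomial in $v$. If $d'=d$, then the Hurewicz theorem lets us choose $h$ and $h'$ such that the values of $v$ and $v'$ on them form an invertible matrix.

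Suppose instead that $d'>d$, and let $l$ be minimal with $v^l=0$. The Sullivan algebra $\Lambda(v,w)$ with $dw=v^l$ maps to the polynomial forms on $N$. On cohomology, this map is injective in all degrees and surjective in degrees below $d'$. So the generators of the minimal model of $N$ in degrees below $d'$ are among $v$ and $w$. Every decomposable cocycle of degree $d'$ is then cohomologous to a polynomial in $v$. Hence $v'$ has non-zero linear part, and so it is non-zero on some $h':\s^{d'}\to N$ (see \cite[Sections 12 and 15]{FHT}).

In both situations, the family obtained from $h$ and $h'$ has $\tau(v)\tau(v')\neq0$. Its dimension is $d+d'-2\leq k+4$, so this contradicts Lemma \ref{lem:product} and proves the claim.

Since $4\leq k+2$, the class $x$ is a non-zero multiple of $v$ or $v^2$. By \eqref{eq:divisible}, $v$ generates $H^*(F)$ in degrees up to $f-k$. The power of $x$ whose degree lies between $k$ and $k+3$ is non-zero. It pairs non-trivially with a class of degree at most $f-k$, which must be a multiple of a power of $v$. Hence $d$ divides $f$ and $v^{f/d}\neq0$. Poincar\'e duality determines the remaining Betti numbers, and we conclude that $H^*(F)=\Q[v]/(v^{f/d+1})$.

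In both cases, $F$ has the rational cohomology of a sphere or of a complex or quaternionic projective space. This property passes to fixed-point components of torus actions \cite[Chapters III and VII]{Bre}, so it holds for $F_0$.

Finally, the original fixed-point component is orientable and is the quotient of $F_0$ by a finite group of deck transformations. Each non-trivial one preserves orientation, has no fixed point, and multiplies the generator of $H^*(F_0)$ by $\pm1$. If the sign were $-1$, then the top class would be an even power of the generator, and the Lefschetz number would be $1$. So the group acts trivially on $H^*(F_0)$, and the quotient has the same rational cohomology ring.
\end{proof}

To deduce the corollary to Theorem \ref{thm:allk}, pass to the orientation cover if necessary. By Theorem \ref{thm:IRL}, a subtorus of rank $22k+39$ has a fixed point. Its fixed-point components are even-dimensional, so each has positive Euler characteristic by Theorem \ref{thm:allk}. Now apply (E4).

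\appendix
\section{Points that are almost fixed}

Here we prove the lemma used at the end of Section \ref{sec:loops}. It does not involve curvature.

\begin{lemma}\label{lem:retract}
Let a torus $\gT$ act isometrically on a closed Riemannian manifold $N$ with convexity radius $r_0$. There is $0<\ep_0<r_0$ with the following property. If $P$ is a closed manifold and $(p,X):P\to N\times\ft$ is a continuous map with $d(p,\exp(X)p)<\ep_0$, then $(p,X)$ is homotopic, through maps with $d(p,\exp(X)p)<r_0$, to a smooth map with $\exp(X)p=p$.
\end{lemma}

\begin{proof}
There are finitely many isotropy groups $\gH$. The set $I=\{(p,X):\exp(X)p=p\}$ is the union of the corresponding sets $N^\gH\times\exp^{-1}(\gH)$. Fix a small $\theta>0$.

For each $\gH$, radial contraction in a thin tubular neighborhood gives a smooth equivariant map $N\to N$, arbitrarily close to the identity, that takes a neighborhood of $N^\gH$ into $N^\gH$. Equivariant maps preserve all fixed-point sets. So the composition $\phi$ of these maps takes a neighborhood of $N^\gH$ into $N^\gH$ for every $\gH$. We may assume that $\phi$ moves points by less than $\theta$.

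The components of the sets $\exp^{-1}(\gH)$ form a locally finite family of affine subspaces of $\ft$ that is invariant under the lattice $\Gamma=\ker\exp$. Around each point of $\ft$, choose an open ball of radius less than $\theta$ whose closure meets only those subspaces that contain its center. By compactness of $\gT$, finitely many of these balls and their $\Gamma$-translates cover $\ft$. Let $X_\alpha$ be their centers, and let $\{\chi_\alpha\}$ be a subordinate $\Gamma$-invariant smooth partition of unity. Define
\[\phi'(X)=\sum_\alpha\chi_\alpha(X)X_\alpha.\]
This map commutes with $\Gamma$ and moves points by less than $\theta$. If $X$ is close enough to one of the affine subspaces, then every $X_\alpha$ with $\chi_\alpha(X)\neq0$ lies in that subspace, and hence so does $\phi'(X)$.

Thus $\phi\times\phi'$ takes a $\Gamma$-invariant neighborhood of $I$ into $I$. Since $N\times\gT$ is compact, this neighborhood contains $\{d(p,\exp(X)p)<\ep_0\}$ for some $\ep_0>0$. Approximate the given map by a smooth map into this open set, and compose with $\phi\times\phi'$. If $\theta$ and $\ep_0$ are small, then the homotopy along minimal geodesics in $N\times\ft$ has the required property.
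\end{proof}

\end{document}
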